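\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Immediate blowup of entropy for arbitrary initial velocity]{Immediate blowup of entropy for arbitrary initial velocity in the vacuum free boundary problem of non-isentropic compressible Navier--Stokes equations}
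\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum free boundary problem of the compressible Navier--Stokes equations with positive bulk viscosity, no heat conduction, and viscosities proportional to $\theta^\alpha$. Liu and Yuan proved that, for $0\le\alpha\le1/(\gamma-1)$, there is no spherically symmetric classical solution with bounded entropy and entropy derivatives if the density decays like a power of the distance to the boundary and the gas initially expands there.

We prove that: (1) for spherically symmetric flows with \emph{constant viscosities}, the entropy and the temperature become unbounded immediately for \emph{every} initial velocity and \emph{every} decay of the density, with no assumption on the derivatives of the entropy; (2) for $0\le\alpha<\gamma/(\gamma-1)$ and a range of decay rates containing all those considered before, the density and the temperature determine \emph{exactly one} velocity profile near the boundary which is compatible with bounded, regular entropy, and this profile points inward; (3) for one-dimensional flows with sufficiently fast decay of the density, such solutions exist if and only if the initial stress vanishes identically.
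\end{abstract}

\keywords{compressible Navier--Stokes equations, vacuum free boundary, blowup, absolute monotonicity, unique continuation}
\subjclass[2020]{35Q30, 35R35, 35B60, 76N10}
\maketitle

\section{Introduction and main results}

\subsection{Equations}
Let a viscous polytropic gas without heat conduction fill a moving domain $\Omega(t)\subset\mathbb R^n$, $n\le3$, surrounded by vacuum. Its density $\rho$, velocity $\vu$ and temperature $\theta$ are functions of $(y,t)$ and satisfy
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho\vu)=0,\\
&\rho(\vu_t+\vu\cdot\nabla\vu)+\nabla p=\dv\mathbb S,\\
&c_v\rho(\theta_t+\vu\cdot\nabla\theta)+p\dv\vu=\mathbb S:\nabla\vu,
\end{aligned}\right.
\end{equation}
where $\mathbb S=\mu(\nabla\vu+\nabla\vu^\intercal)+\lambda\dv\vu\,\mathbb I_n$. The pressure $p$ and the entropy $s$ are given by
\begin{equation}\label{state}
p=R\rho\theta=\bar A\exp(s/c_v)\rho^\gamma,\qquad c_v=R/(\gamma-1),
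\end{equation}
with constants $R,\bar A>0$ and $\gamma>1$. We take
\begin{equation}\label{coeff}
\mu=\bar\mu\theta^\alpha,\quad\lambda=\bar\lambda\theta^\alpha,\qquad\bar\mu>0,\quad2\bar\mu+n\bar\lambda>0,\quad\alpha\ge0,
\end{equation}
and write $\nu=2\mu+\lambda=\bar\nu\theta^\alpha$, so that $\bar\nu>0$. The interface $\Gamma(t)=\partial\Omega(t)$, with outer normal $\vn$, moves with the gas, and
\begin{equation}\label{boundary}
\rho=0,\qquad(\mathbb S-p\mathbb I_n)\vn=0\qquad\text{on }\Gamma(t).
\end{equation}
Initial values carry the subscript $0$. We consider two cases:
\begin{itemize}
\item[Case 1.] $n=2,3$, $\Omega_0$ is the unit ball, and the flow is spherically symmetric, with $\vu=u(r,t)y/r$ and $r=|y|$;
\item[Case 2.] $n=1$, $\Omega_0=(0,1)$, and $\vu=u$.
\end{itemize}

A \emph{classical solution} on $[0,T]$ is a solution of \eqref{NS} in a domain moving with the gas such that, on $\{y\in\Omega(t),\ 0\le t\le T\}$,
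\begin{equation}\label{class}
0<\rho,\theta\in C^1,\qquad\vu\in C^2_1,\qquad\rho,\ p,\ \vu,\ \nabla\vu,\ \vu_t\ \text{ are bounded}.
\end{equation}
Here $C^2_1$ means $C^2$ in space and $C^1$ in time. The distance to the interface is denoted by $d$. For positive functions, $f\sim g$ means $C^{-1}g\le f\le Cg$.

\subsection{Literature review}
Xin \cite{Xin} showed that smooth solutions with compactly supported density and no heat conduction have a finite life span. Xin and Yan \cite{XY} extended this to data with an isolated mass group. Li, Wang and Xin \cite{LWX} obtained non-existence for arbitrarily short times in inhomogeneous Sobolev spaces. Without heat conduction, their result is one-dimensional and requires a sign for the initial velocity near the vacuum. When the vacuum lies at infinity, Li and Xin proved that the entropy stays bounded if the density decays slowly \cite{LX1}, and that for heat-conducting gases it becomes unbounded at once if the density decays fast \cite{LX2}.

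For the free boundary problem, Liu and Yuan constructed entropy-bounded solutions when heat conduction is present \cite{LY1}, and when both heat conduction and bulk viscosity are absent \cite{LY2}. For recent existence results on isentropic flows with degenerate viscosities, see \cite{CZZ,HXY}.

The work closest to ours is that of Liu and Yuan \cite{LY3}. Their Theorem 1.1 (in the numbering of the arXiv version) treats Case 1 with $n=3$ and $0\le\alpha\le1/(\gamma-1)$. It excludes classical solutions with
\begin{equation}\label{LYclass}
\vu\in L^\infty_tW^{2,\infty}_y,\qquad s\in L^\infty_tW^{1,\infty}_y,\qquad s_t\in L^2_tL^\infty_y,
\end{equation}
provided that $\rho_0\sim d^\delta$ and $|\nabla\rho_0|\sim d^{\delta-1}$ near the boundary for some $\delta>0$, and
\begin{equation}\label{sign}
u_0(r_0)>0,\quad u_0\ge0\ \text{ on }(r_0,1),\qquad\text{for some $r_0$ close to $1$}.
\end{equation}
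They observe that the entropy equation forces both $u$ and $u_r$ to vanish on the interface, and then contradict Hopf's lemma. Condition \eqref{sign} is what allows the maximum principle to be applied, and we know of no earlier result without such a condition. We start from the same overdetermined boundary problem but do not use the maximum principle.

\subsection{Main results}
For constant viscosities, no hypothesis on the data is needed.

\begin{theorem}\label{thm-A}
In Case 1 with $\alpha=0$, every classical solution satisfies
\begin{equation}\label{p-positive}
\inf_{\Omega(t)}p(\cdot,t)>0\qquad\text{for every }t\in(0,T].
\end{equation}
Hence, at each positive time,
\[
\theta\sim\rho^{-1},\qquad s=\gamma c_v\log(1/\rho)+O(1)\qquad\text{in }\Omega(t).
\]
In particular, whatever the initial data, problem \eqref{NS}--\eqref{boundary} has no classical solution whose entropy or temperature is bounded above at even one positive time.
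\end{theorem}

\begin{remark}
The proof of \eqref{p-positive} does not use \eqref{boundary}, so it applies to any ball moving with the gas. For example, the Cauchy problem with $\alpha=0$ has no spherically symmetric solution in $C^1([0,T];H^4(\mathbb R^n))$, $n=2,3$, with $\rho_0,\theta_0>0$ in an open ball and $\rho_0=0$ outside it. This is a multi-dimensional counterpart, with no sign condition, of the result of \cite{LWX} for zero heat conduction.
\end{remark}

For temperature-dependent viscosities, set $\beta=\alpha(\gamma-1)$ and assume
\begin{equation}\label{range}
0\le\beta<\gamma,\qquad\delta>0,\qquad\delta(\beta-1)<2.
\end{equation}
This holds for all $\delta>0$ if $\alpha\le1/(\gamma-1)$. It holds for all $\alpha<\gamma/(\gamma-1)$ at the physical vacuum rate $\delta=1/(\gamma-1)$. We assume that $\rho_0,\theta_0$ are positive and $C^1$ in $\Omega_0$, and that near the boundary
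\begin{equation}\label{H}
\rho_0\sim d^\delta,\qquad|s_0|+d|\nabla s_0|+d|\nabla\log\rho_0|\le C.
\end{equation}
A classical solution is called \emph{admissible} if
\begin{equation}\label{adm}
s,\ d\,\nabla s,\ d\,\nabla\log\rho\ \text{ are bounded},\qquad s_t+\vu\cdot\nabla s\in L^2_tL^\infty_y.
\end{equation}
A \emph{solution in a boundary layer} is one defined only on the particles starting from some shell $\{1-d_1<r<1\}$. No condition is imposed on the inner side of the shell.

\begin{theorem}\label{thm-B}
In Case 1, assume \eqref{range} and \eqref{H}. There is a function $U_0$, defined near $r=1$ and determined by $\rho_0$ and $\theta_0$, with the following property. Problem \eqref{NS}--\eqref{boundary} has an admissible solution in some boundary layer, for some $T>0$, if and only if $u_0=U_0$ near $r=1$. Moreover,
\begin{equation}\label{U0}
U_0(r)=-(1+o(1))\int_r^1\frac{p_0}{\nu_0}\,dr'<0\qquad\text{as }r\to1^-.
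\end{equation}
In particular, there is no admissible solution in $\Omega(t)$ unless $u_0=U_0$ near $r=1$.
\end{theorem}

Theorem \ref{thm-B} contains \cite[Theorem 1.1]{LY3}. Indeed, the hypotheses there imply \eqref{range}, \eqref{H} and \eqref{adm}, and \eqref{sign} contradicts \eqref{U0}. It also shows that the blowup in Theorem \ref{thm-A} cannot be explained by the boundary layer alone.

\begin{remark}
Both theorems fail for zero bulk viscosity, and Theorem \ref{thm-B} fails at $\alpha=\gamma/(\gamma-1)$. To see this, put $B_0=2\bar\mu+n\bar\lambda$ and suppose that $B_0=0$ or $\beta=\gamma$. Take $\rho_0^{\gamma-1}=\frac{\gamma-1}{2\gamma}(1-r^2)$, $\vu=a'y/a$ and $\theta=\zeta(t)\rho^{\gamma-1}$. Then \eqref{NS} reduces to
\[
a''=a^{n-1-n\gamma}\bigl(R\zeta-B_0\zeta^\alpha a'/a\bigr),\qquad c_v\zeta'=nB_0\zeta^\alpha(a'/a)^2 .
\]
This gives admissible solutions with $a(0)=1$ and arbitrary $a'(0)$. Affine motions of this type appear in \cite{LY2,HXY}.
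\end{remark}

\begin{remark}
For $\alpha>0$ we do not decide whether the exceptional solution in the boundary layer can ever be continued to the whole ball. Thus one boundary profile remains unexcluded in that case. Flows without symmetry are not treated.
\end{remark}

In one dimension the exceptional solution does fill the domain.

\begin{theorem}\label{thm-C}
In Case 2, assume \eqref{range}, \eqref{H} and $\delta(\gamma+\beta-2)>2$. Then \eqref{NS}--\eqref{boundary} has an admissible solution for some $T>0$ if and only if
\[
\nu_0u_0'=p_0\qquad\text{in }(0,1).
\]
In that case the solution is unique and global, and each particle keeps its initial velocity and temperature.
\end{theorem}

The inequality $\delta(\gamma+\beta-2)>2$ is also assumed in the one-dimensional result \cite[Theorem 3.1]{LY3}. That result further requires a sign condition and $u_0/d^{1/2}\in L^2$. The latter alone is incompatible with $u_0'>0$.

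The main point in the proof of Theorem \ref{thm-A} is a sign structure. In suitable Lagrangian unknowns, the equations integrated from the interface inward have only non-negative coefficients. It follows that the inward volume flux is non-negative \emph{together with all its time derivatives}, and this prevents it from vanishing at the centre. For Theorem \ref{thm-B} we construct a solution from the interface inward and compare it with the given one by a Carleman estimate.

Section \ref{sect-tools} contains the two general tools. Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C} are proved in Sections \ref{sect-A}, \ref{sect-B} and \ref{sect-C}, respectively.

\section{A positivity principle and unique continuation}\label{sect-tools}

The first lemma replaces the maximum principle. It is the only result of this section needed for Theorem \ref{thm-A}.

\begin{lemma}[Positivity principle]\label{lem-pos}
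Let $0<x_1<1$, and let $X_1$ be the Banach space of real bounded continuous functions on $[x_1,1)$. Let $Z_1,\dots,Z_l,w,F$ be $X_1$-valued functions of $t$, analytic near $t_0$, such that
\begin{equation}\label{pos-sys}
Z_t=P_0,\qquad w=\int_x^1P_1\,dx',\qquad F=\int_x^1(P_2w_t+P_3)\,dx'.
\end{equation}
Here $Z=(Z_1,\dots,Z_l)$, and $P_1,P_2,P_3$ and the components of $P_0$ are polynomials in $(Z,w,F)$ whose coefficients are non-negative elements of $X_1$. If $Z(\cdot,t_0)\ge0$, then all Taylor coefficients of $Z$, $w$ and $F$ at $t_0$ are non-negative.
\end{lemma}

\begin{proof}
For $f=\sum_kf_k(x)(t-t_0)^k$, define the functions of $x$
\[
|f|_r=\sum_k|f_k|r^k,\qquad[f]_r=\sum_k\max\{-f_k,0\}\,r^k .
\]
For vectors we sum over the components. Then $|\cdot|_r$ is submultiplicative, $[\cdot]_r$ is subadditive, and
\[
[fg]_r\le[f]_r|g|_r+|f|_r[g]_r,\qquad[f_t]_r\le\varepsilon^{-1}[f]_{r+\varepsilon}.
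\]
Choose $r_1\le1$ so that $|Z|_{r_1},|w|_{r_1},|F|_{r_1},|w_t|_{r_1}$ are bounded in $x$. Since the coefficients of the $P_i$ are non-negative,
\[
[P_i]_r\le C([Z]_r+[w]_r+[F]_r)\qquad\text{for }r\le r_1.
\]
Since $Z(\cdot,t_0)\ge0$, we have $[Z]_r\le r[P_0]_r$. After decreasing $r_1$, this gives $[Z]_r\le[w]_r+[F]_r$. Therefore, if $r+\varepsilon\le r_1$,
\[
[w]_r\le C\int_x^1\bigl([w]_r+[F]_r\bigr)dx',\qquad
[F]_r\le C\int_x^1\bigl([F]_r+\varepsilon^{-1}[w]_{r+\varepsilon}\bigr)dx'.
\]
Thus $\mathcal N_r=[w]_r+\varepsilon^{1/2}[F]_r$ satisfies $\mathcal N_r\le C\varepsilon^{-1/2}\int_x^1\mathcal N_{r+\varepsilon}\,dx'$. Take $\varepsilon=r_1/(2k)$ and iterate $k$ times. With a new constant $C$ independent of $k$, we get
\[
[w]_{r_1/2}+[F]_{r_1/2}\le(C\sqrt k)^{k+1}/k!\,.
\]
The right side tends to $0$ as $k\to\infty$. So $[w]_{r_1/2}$, $[F]_{r_1/2}$ and $[Z]_{r_1/2}$ vanish.
\end{proof}

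We turn to unique continuation from a degenerate boundary point $z=0$. Fix $z_1\in(0,1]$. Write $\partial=z\partial_z$, let $\|\cdot\|$ be the norm of $L^2((0,z_1),dz/z)$, and put $\|f\|_\tau=\|z^{-\tau}f\|$. Let $\psi\in C^1(0,z_1]$, $q_0\in\mathbb R$ and $\tau_0$ satisfy
\begin{equation}\label{psi}
\psi\sim z^{q_0},\qquad|\partial\psi|\le C\psi,\qquad\tau_0>\max\{q_0,0\}.
\end{equation}

\begin{lemma}[Weighted estimates]\label{lem-ode}
Let $\xi\in\mathbb R$. Let $v,w$ be complex, locally absolutely continuous functions which vanish near $z_1$ and satisfy $\|v\|_{\tau_0}+\|w\|_{\tau_0}<\infty$ and
\[
\partial v=w+g_1,\qquad\psi\,\partial(w/\psi)=i\xi z^2v+g_2.
\]
\begin{enumerate}
\item[(i)] If $\tau\ge\tau_0$, $L\ge1$ and $\phi=\min\{z^{-\tau},Lz^{-\tau_0}\}$, then
\[
\|\phi v\|+\|\phi w\|\le C_\tau(\|\phi g_1\|+\|\phi g_2\|).
\]
\item[(ii)] For all sufficiently large $\tau$,
\[
\tau\|v\|_\tau+\|w\|_\tau\le C\bigl(\tau^{1/2}\|g_1\|_\tau+\tau^{-1/2}\|g_2\|_\tau\bigr).
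\]
\end{enumerate}
The constants and the threshold for $\tau$ are independent of $\xi$ and $L$.
\end{lemma}

\begin{proof}
We may assume that the right sides are finite. Put $\varkappa=|\xi|^{1/2}z$ and $c=\partial\psi/\psi$. We have
\[
\partial(\phi^2w\bar v)=\phi^2\bigl(|w|^2+i\xi z^2|v|^2+w\bar g_1+g_2\bar v+(c+2\partial\phi/\phi)w\bar v\bigr).
\]
Integrate against $dz/z$. The boundary term at $0$ vanishes along a sequence, because $\phi^2w\bar v$ is integrable. Taking real and imaginary parts and using $|\partial\phi|\le\tau\phi$, we obtain
\begin{equation}\label{energy}
\|\phi w\|+\|\varkappa\phi v\|\le C_1\bigl(\tau\|\phi v\|+\|\phi g_1\|+\tau^{-1}\|\phi g_2\|\bigr),
\end{equation}
with $C_1$ independent of $\tau$.

(i) Let $\varepsilon_0=\tau_0-\max\{q_0,0\}$ and $\cH f(z)=\int_0^z(z'/z)^{\varepsilon_0}f(z')\,dz'/z'$. This operator maps $L^2(dz/z)$ boundedly into $L^2(dz/z)\cap L^\infty$, and the kernel of $\cH^2$ is bounded.

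Integrate both equations from $0$. The constants of integration vanish, since $\|1\|_{\tau_0}=\|\psi\|_{\tau_0}=\infty$. As $z^{\tau_0}\phi$ is non-increasing, we find
\[
\phi|v|\le C\cH^2(\varkappa^2\phi|v|)+G,\qquad G=\cH(\phi|g_1|)+C\cH^2(\phi|g_2|).
\]
Gronwall's inequality gives $\phi|v|\le\|G\|_{L^\infty}\exp(C\varkappa^2)$. Inserting this in the last display yields, for each $K>0$,
\[
\|\mathbf 1_{\{\varkappa\le K\}}\phi v\|\le C_K(\|\phi g_1\|+\|\phi g_2\|).
\]
Also $\|\mathbf 1_{\{\varkappa>K\}}\phi v\|\le K^{-1}\|\varkappa\phi v\|$. With $K=2C_1\tau$, assertion (i) follows from \eqref{energy}.

(ii) Letting $L\to\infty$ in (i) shows that $\|v\|_\tau+\|w\|_\tau<\infty$. So \eqref{energy} holds with $\phi=z^{-\tau}$. Choose $\varsigma$ with $\varsigma^2=i\xi$ and $\re\varsigma=|\varsigma|/\sqrt2$, and let $\tau'=\tau-1\ge4$. The function $U=z^{-\tau}(w+\varsigma zv)$ solves
\[
\partial U+(\tau'-\varsigma z)U=f:=z^{-\tau}\bigl(\varsigma zg_1+g_2+(c-1)w\bigr).
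\]
Put $r=\tau'-z\re\varsigma$ and $M=r/(r^2+\tau')$. Since $\partial r=r-\tau'$,
\[
rM-\frac12\partial M=\frac{2r^4+r^2\tau'+\tau'^2}{2(r^2+\tau')^2}-\frac{r(\tau'-r^2)}{2(r^2+\tau')^2}\ge\frac14-\frac1{4\sqrt{\tau'}}\ge\frac18 .
\]
Multiplying the equation by $M\bar U$ and integrating the real part gives $\|U\|\le8\|Mf\|$. Moreover, $|M|\le C\tau^{-1/2}$ and $|\varsigma zM|=\sqrt2(\tau'-r)|M|\le C\tau^{1/2}$.

Next, $v_1=z^{-\tau}v$ solves $\partial v_1+(\tau+\varsigma z)v_1=U+z^{-\tau}g_1$. Multiplying by $\bar v_1$ and integrating, we get
\[
\tau\|v\|_\tau\le\|U\|+\|g_1\|_\tau\le C\bigl(\tau^{1/2}\|g_1\|_\tau+\tau^{-1/2}\|g_2\|_\tau+\tau^{-1/2}\|w\|_\tau\bigr).
\]
Combine this with \eqref{energy} and absorb the last term for large $\tau$.
\end{proof}

By Plancherel's theorem, the lemma also holds for functions of $(z,t)$ with compact support in $t$. Then $i\xi$ is replaced by $\partial_t$, and the norms are those of $L^2(dt\,dz/z)$. We use the same notation for these norms.

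For a non-negative function $k\in L^4(-T_0,T_0)$, define the memory operator
\begin{equation}\label{memory}
\cI[Y](z,t)=k(t)\Bigl|\int_0^tk(t')Y(z,t')\,dt'\Bigr|.
\end{equation}
It will be absorbed by a weight which peaks at $t=0$. This idea goes back to Bukhgeim and Klibanov \cite{BK}.

\begin{proposition}[Unique continuation]\label{prop-uc}
Assume \eqref{psi}, and let $T_0,\varepsilon\in(0,1]$. Let $v,v_z,v_t,w,w_z$ be continuous on $(0,z_1)\times(-T_0,T_0)$. Suppose that $Y=|v|+|w|$ satisfies $\|Y\|_{\tau_0}<\infty$ and, almost everywhere,
\begin{equation}\label{uc-ineq}
\begin{aligned}
|\partial v-w|&\le C\bigl(z^\varepsilon|t||w|+z^\varepsilon|v|+\cI[Y]\bigr),\\
|\psi\,\partial(w/\psi)-z^2v_t|&\le C\bigl(z^\varepsilon Y+\cI[Y]\bigr).
\end{aligned}
\end{equation}
Then $v(z,0)=0$ for $0<z<z_2$. The number $z_2>0$ depends only on $z_1$, $\varepsilon$ and the constants in \eqref{psi} and \eqref{uc-ineq}. In particular, it does not depend on $T_0$.
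\end{proposition}

\begin{proof}
For $0<T_1<T_0$ and $K\ge1$, let $\Psi(t)=(1-|t|/T_1)_+^K$. If $t'$ lies between $0$ and $t$, then $\Psi(t)\le\exp(-K|t-t'|/T_1)\Psi(t')$. By H\"older's inequality and Young's inequality $L^2*L^{4/3}\subset L^4$, for each $z$,
\begin{equation}\label{mem-est}
\|\Psi\cI[Y]\|_{L^2_t}\le\|k\|_{L^4}^2(T_1/K)^{1/2}\|\Psi Y\|_{L^2_t}.
\end{equation}
Fix $z_0<z_1$, to be chosen in Step 2. Let $\chi(z)\in[0,1]$ be smooth, equal to $1$ for $z\le z_0/2$ and to $0$ for $z\ge z_0$. We apply Lemma \ref{lem-ode} to $\Psi\chi(v,w)$. Apart from the terms in \eqref{uc-ineq}, the sources contain $z^2\Psi'\chi v$ and terms with $\partial\chi$.

\emph{Step 1: vanishing of infinite order.} Suppose that $\tau-\varepsilon\ge\tau_0$ and that $\|Y\|_{\tau-\varepsilon}$ is finite on every compact time interval in $(-T_0,T_0)$. Use Lemma \ref{lem-ode}(i), and take $K$ so large that \eqref{mem-est} absorbs the memory terms. Every other source contains a factor $z^\varepsilon$ or is supported away from $z=0$, so its weighted norm is bounded independently of $L$. Letting $L\to\infty$ gives $\|\Psi\chi Y\|_\tau<\infty$. By induction, $\|Y\|_\tau$ is finite on compact time intervals for every $\tau$.

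\emph{Step 2: vanishing at $t=0$.} For large $\tau$, take $K=\tau$ and $T_1=\tau^{-1/2}$, and put
\[
\mathcal X=\tau\|\Psi\chi v\|_\tau+\|\Psi\chi w\|_\tau<\infty.
\]
In Lemma \ref{lem-ode}(ii), the terms from \eqref{uc-ineq} contribute at most $C(z_0^\varepsilon+(1+\|k\|_{L^4}^2)\tau^{-1/4})\mathcal X$. Here we used $|t|\le\tau^{-1/2}$ and \eqref{mem-est}.

The inequality $z\varrho^{\tau-1}\le\varrho^\tau+z^\tau$, with $\varrho=(1-|t|/T_1)_+$, gives $z^2|\Psi'|\le\tau^{3/2}z(\Psi+z^\tau)$. Hence
\[
\tau^{-1/2}\|z^2\Psi'\chi v\|_\tau\le z_0\mathcal X+\tau\|v\|_0 .
\]
The terms with $\partial\chi$ contribute at most $C'\tau^{1/2}(z_0/2)^{-\tau}$, where $C'$ may depend on $v,w,z_0$ but not on $\tau$.

Now fix $z_0$ so that $Cz_0^\varepsilon$ is small. For all large $\tau$ we obtain $\mathcal X\le C'\tau(z_0/2)^{-\tau}$. Since $\Psi\ge1/4$ for $|t|\le\tau^{-3/2}$, it follows that
\[
\int_{|t|\le\tau^{-3/2}}\int_0^{z_0/4}|v|^2\,\frac{dz}z\,dt\le C'4^{-\tau}.
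\]
Multiply by $\tau^{3/2}$ and let $\tau\to\infty$. By continuity, $v(z,0)=0$ for $z<z_0/4$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sect-A}

\subsection{Lagrangian formulation}
Define the flow map by $\eta_t=u(\eta,t)$, $\eta(x,0)=x$, for $0<x<1$. We regard $\rho,p,\theta$ as functions of $(x,t)$ through $r=\eta(x,t)$, and set
\begin{equation}\label{lag}
v=\eta_t,\qquad h=\frac v\eta,\qquad j=\Bigl(\frac\eta x\Bigr)^{n-1}\eta_x,\qquad D=\frac{j_t}j=\dv\vu .
\end{equation}
Then $\rho=\rho_0/j$. By \eqref{class}, we have $\eta_x\sim\eta/x\sim1$, and $v_x,v_t,h,D$ are bounded. The dissipation $\Phi=\mathbb S:\nabla\vu$ can be written in two ways:
\begin{equation}\label{Phi}
\begin{aligned}
\Phi&=\nu D^2-2(n-1)\mu h(2D-nh)\\
&=\tfrac{2(n-1)}n\mu(D-nh)^2+\tfrac1n(2\mu+n\lambda)D^2 .
\end{aligned}
\end{equation}

In the rest of this section $\alpha=0$. Let $F=\nu D-p$ be the effective viscous flux (see \cite{Hoff}), let $E=jp$, and put $c_0=2(n-1)(\gamma-1)\mu>0$. The momentum equation is $\rho v_t=F_x/\eta_x$, and the temperature equation is $p_t+\gamma pD=(\gamma-1)\Phi$. By the first line of \eqref{Phi}, the system becomes
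\begin{equation}\label{sysA}
\left\{
\begin{aligned}
&F_x=\rho_0(x/\eta)^{n-1}v_t,\qquad(\eta^{n-1}v)_x=x^{n-1}j_t,\\
&\nu j_t=jF+E,\\
&E_t=(\gamma-1)Fj_t-c_0h(2j_t-nhj).
\end{aligned}\right.
\end{equation}
All assertions of Theorem \ref{thm-A} follow from \eqref{state}, the boundedness of $p$, and the following statement.

\begin{theorem}\label{thm-A-Lag}
For every classical solution and every $t_1\in(0,T]$, we have $\inf_xE(x,t_1)>0$.
\end{theorem}

We suppose from now on that $\inf_xE(x,t_1)=0$.

\subsection{Boundary behaviour of $v$ and $F$}
The following is a version of \cite[Proposition 4.2]{LY3} which needs no information on the entropy.

\begin{proposition}\label{prop-bdry}
For $0\le t\le t_1$, we have $v(1,t)=F(1,t)=0$.
\end{proposition}

\begin{proof}
The pressure is positive and continuous in $\Omega(t_1)$, so there are $x_i\to1$ with $p(x_i,t_1)\to0$. Since $(j^\gamma p)_t=(\gamma-1)j^\gamma\Phi\ge0$, we get
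\[
\sup_{t\le t_1}p(x_i,t)\to0,\qquad\int_0^{t_1}\Phi(x_i,t)\,dt\to0.
\]
The second line of \eqref{Phi} gives $D^2+h^2\le C\Phi$. Hence $v(x_i,\cdot)$ and $F(x_i,\cdot)$ tend to $0$ in $L^2(0,t_1)$. But $v_x$ and $F_x$ are bounded, so $v(x,\cdot)$ and $F(x,\cdot)$ converge uniformly as $x\to1$. The limits are continuous, and therefore vanish identically.
\end{proof}

\subsection{Analyticity in time}
Let $X$ be the space of complex bounded continuous functions on $(0,1)$, with the supremum norm.

\begin{proposition}\label{prop-an}
There is $t_0\in(0,t_1)$ such that $t\mapsto(j,E)(\cdot,t)\in X^2$ is analytic near $t_0$.
\end{proposition}

\begin{proof}
We write a parabolic equation for $F$ and apply the parameter trick of Angenent \cite{Ang}.

\emph{Step 1: function spaces.} Let $H=L^2((0,1),x^{n-1}dx)$, with inner product $(\cdot,\cdot)$. The averaging operator
\[
\cM g(x)=nx^{-n}\int_0^xg(x')\,x'^{\,n-1}dx'
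\]
is bounded on $X$, and by Hardy's inequality it is bounded on $H$. Let $V$ be the space of locally absolutely continuous functions with
\[
g(1)=0,\qquad\|g\|_V^2=\int_0^1x^{n-1}\rho_0^{-1}|g'|^2dx<\infty .
\]
Since $\rho_0$ is bounded, continuous and positive, $V$ is a Hilbert space which is continuously and densely embedded in $H$. Let $A$ be the positive self-adjoint operator on $H$ associated with $\|\cdot\|_V^2$, so that $V=\dom A^{1/2}$.

The functions $\phi(x)=\int_x^1\chi$, with $\chi\in C_c(0,1)$, are dense in $V$. Testing with them shows that
\begin{equation}\label{domA}
g'=-\tfrac1n\rho_0\,x\,\cM(Ag)\qquad\text{for }g\in\dom A .
\end{equation}
Now $|\cM g|\le Cx^{-n/2}\|g\|_H$ and $n\le3$. So $\dom A\subset X$ and $\|g\|_X\le C\|Ag\|_H$.

For $T_1>0$, let $\EE=H^1(0,T_1;H)\cap L^2(0,T_1;\dom A)$, with norm
\[
\|g\|_\EE=\|g_t\|_{L^2H}+\|Ag\|_{L^2H}.
\]
By the spectral theorem, the problem $g_t+\nu Ag=f$, $g(0)=0$, has a unique solution in $\EE$, and $\|g\|_\EE\le C\|f\|_{L^2H}$ with $C$ independent of $T_1$. By \eqref{sysA} and Proposition \ref{prop-bdry}, $F(t)$ is bounded in $V$ on $[0,t_1]$. In particular, $F^*(t)=\exp(-\nu tA)F(0)$ belongs to $\EE$, and $\|F^*\|_\EE\to0$ as $T_1\to0$.

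\emph{Step 2: the equation for $F$.} We have
\begin{equation}\label{Dh}
(\eta/x)^n=\cM j,\qquad D=\frac{jF+E}{\nu j},\qquad h=\frac{\cM(jF+E)}{n\nu\cM j}.
\end{equation}
Define the form
\[
\mathfrak a_t(g,\phi)=\int_0^1x^{n-1}(\cM j)^{2-2/n}\rho_0^{-1}g'\bar\phi'\,dx .
\]
For the test functions above, $(j_t,\phi)=-\int_0^1\eta^{n-1}v\bar\phi'\,dx$. Differentiate this in $t$, and use \eqref{sysA} and $(\eta^nh^2)_x=x^{n-1}jh(2D-nh)$. Since $jF=\nu j_t-E$, we obtain
\begin{equation}\label{weakF}
\frac d{dt}(jF,\phi)+\nu\mathfrak a_t(F,\phi)=(j_tF+jQ,\phi),
\end{equation}
where
\[
Q=\bigl((n-1)\nu+c_0\bigr)h(2D-nh)-\gamma FD .
\]
By density, \eqref{weakF} holds for all $\phi\in V$.

From \eqref{domA} and $x(\cM j)_x=n(j-\cM j)$, we get $\mathfrak a_t(g,\phi)=(jB(j)Ag,\phi)$ for $g\in\dom A$, where
\[
B(j)f=\frac{(\cM j)^{2-2/n}}j\Bigl(f+\Bigl(2-\frac2n\Bigr)\Bigl(\frac j{\cM j}-1\Bigr)\cM f\Bigr).
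\]
The map $j\mapsto B(j)$ is holomorphic from $\{\|j-1\|_X<1\}$ to the bounded operators on $H$, and $B(1)=I$.

We claim that $F\in\EE$ for small $T_1$. Indeed, $Q$ is bounded and $\|B(j(t))-I\|\le Ct$. So a Neumann series gives $G\in\EE$ with
\[
G_t+\nu B(j)AG=Q,\qquad G(0)=F(0).
\]
The real function $U=F-G\in L^2(0,T_1;V)$ satisfies \eqref{weakF} with $Q=0$ and zero initial value. Put $W(t)=\int_0^tU$, fix $t'\le T_1$, and test on $(0,t')$ with $\phi(t)=W(t')-W(t)$. This gives
\[
\int_0^{t'}(jU,U)\,dt+\frac\nu2\|W(t')\|_V^2=\int_0^{t'}\Bigl((j_tU,\phi)-\frac\nu2(\partial_t\mathfrak a_t)(\phi,\phi)\Bigr)dt .
\]
Since $j\sim1$ and $j_t$ is bounded, it follows that $\sup\|W\|_V^2\le CT_1\sup\|W\|_V^2$. Thus $U=0$ for small $T_1$, which proves the claim.

Put $Z=(j,E)$. After substituting \eqref{Dh}, we have shown that for small times
\begin{equation}\label{abstract}
F_t+\nu B(j)AF=Q(F,Z),\qquad Z_t=P(F,Z),
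\end{equation}
where $P$ is read off from the last two lines of \eqref{sysA}. The maps $P$ and $Q$ are polynomials of degree at most two in $(F,E,\cM(jF+E))$, with coefficients holomorphic in $j$ and $\cM j$.

Let $(G,\Xi)$ and $(\tilde G,\tilde\Xi)$ be two values of $(F,Z)$. Suppose that $G,\tilde G$ lie in a bounded subset of $H$, and that $\Xi,\tilde\Xi$ are within $1/2$ of $Z(0)$ in $X^2$. With $\Lambda=1+\|G\|_X+\|\tilde G\|_X$, we then have $\|Q(G,\Xi)\|_H\le C\Lambda$, $\|P(G,\Xi)\|_X\le C\Lambda^2$, and
\begin{equation}\label{lip}
\begin{aligned}
\|Q(G,\Xi)-Q(\tilde G,\tilde\Xi)\|_H&\le C\Lambda\bigl(\|G-\tilde G\|_H+\|\Xi-\tilde\Xi\|_X\bigr),\\
\|P(G,\Xi)-P(\tilde G,\tilde\Xi)\|_X&\le C\Lambda\|G-\tilde G\|_X+C\Lambda^2\|\Xi-\tilde\Xi\|_X .
\end{aligned}
\end{equation}

\emph{Step 3: a complex parameter.} Let $\varepsilon>0$ be small, and take $T_1\le\varepsilon^2$ with $\|F^*\|_\EE\le\varepsilon$. Let $\mathcal B$ be the set of $(G,\Xi)\in\EE\times C([0,T_1];X^2)$ with
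\[
G(0)=F(0),\qquad\|G-F^*\|_\EE+\sup_t\|\Xi-Z(0)\|_X\le\varepsilon .
\]
For complex $\varsigma$ with $|\varsigma-1|<\varepsilon$, define a map $(G,\Xi)\mapsto(G^\sharp,\Xi^\sharp)$ by
\begin{gather*}
G^\sharp_t+\nu AG^\sharp=\nu\bigl(I-\varsigma B(\Xi_1)\bigr)AG+\varsigma Q(G,\Xi),\qquad G^\sharp(0)=F(0),\\
\Xi^\sharp(t)=Z(0)+\varsigma\int_0^tP(G,\Xi)\,dt' .
\end{gather*}
On $\mathcal B$, the quantities $\|I-\varsigma B(\Xi_1)\|$, $\|AG\|_{L^2H}$ and $\|\Lambda\|_{L^2_t}$ are at most $C\varepsilon$. Also
\[
\sup_t\|G-\tilde G\|_H+\|G-\tilde G\|_{L^2X}\le C\|G-\tilde G\|_\EE .
\]
By \eqref{lip}, the map has Lipschitz constant at most $C\varepsilon$, with $C$ independent of $T_1$. Fix $\varepsilon$ so that this is at most $1/2$.

The map moves the centre $(F^*,Z(0))$ by a distance which tends to $0$ as $T_1\to0$, uniformly in $\varsigma$. So for small $T_1$ it is a contraction of $\mathcal B$. Its fixed point is holomorphic in $\varsigma$, being a uniform limit of holomorphic iterates.

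For real $\varsigma$ and small $T_1$, the function $t\mapsto(F,Z)(\varsigma t)$ belongs to $\mathcal B$, and by \eqref{abstract} it is this fixed point. Hence $\varsigma\mapsto Z(\varsigma T_1)\in X^2$ is analytic near $1$. We take $t_0=T_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A-Lag} by contradiction}
\begin{proof}
Introduce
\[
q=\frac1\eta,\qquad w=-\eta^{n-1}v .
\]
Thus $w$ is the inward volume flux, $h=-q^nw$ and $v=-q^{n-1}w$. Fix $x_1\in(0,1)$. By Proposition \ref{prop-an}, \eqref{sysA} and \eqref{Dh}, the functions $q,j,E,w,F$ are analytic near $t_0$, with values in the bounded continuous functions on $[x_1,1)$.

By Proposition \ref{prop-bdry}, we can integrate the first line of \eqref{sysA} from $x=1$. The system then reads
\begin{equation}\label{cooperative}
\left\{
\begin{aligned}
q_t&=q^{n+1}w,\\
j_t&=\nu^{-1}(jF+E),\\
E_t&=\nu^{-1}\bigl((\gamma-1)F+2c_0q^nw\bigr)(jF+E)+nc_0q^{2n}w^2j,\\
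w&=\nu^{-1}\int_x^1x'^{\,n-1}(jF+E)\,dx',\\
F&=\int_x^1x'^{\,n-1}\rho_0\bigl(q^{2n-2}w_t+(n-1)q^{3n-2}w^2\bigr)dx'.
\end{aligned}\right.
\end{equation}
Every coefficient is non-negative, and $q,j,E>0$. Lemma \ref{lem-pos}, with $Z=(q,j,E)$, gives $F(\cdot,t_0)\ge0$ on $[x_1,1)$.

Since $x_1$ is arbitrary, $F(\cdot,t_0)\ge0$ on $(0,1)$. As $w\to0$ at the centre, the fourth equation yields
\[
0=\lim_{x\to0}w(x,t_0)\ge\nu^{-1}\int_0^1x^{n-1}E(x,t_0)\,dx>0 .
\]
This contradiction proves Theorem \ref{thm-A-Lag}, and with it Theorem \ref{thm-A}.
\end{proof}

\section{Proof of Theorem \ref{thm-B}}\label{sect-B}

\subsection{Lagrangian formulation}
We keep the notation \eqref{lag} and work near $x=1$. From now on $d=1-x$, which is comparable to the Eulerian distance. We also allow $n=1$, for use in Section \ref{sect-C}; then all terms containing $h$ are absent and no coefficient depends on $\eta$. Set
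\[
\omega=\rho_0^{\gamma-\beta},\qquad m=2+\delta(1-\beta)>0,\qquad\ell=\eta_x,\qquad\zeta=\theta/\rho^{\gamma-1},\qquad Z=(\eta,\ell,\zeta).
\]
Then $s=c_v\log(R\zeta/\bar A)$, and $\theta^\alpha=\rho_0^\beta\vartheta$ with $\vartheta=\zeta^\alpha j^{-\beta}$.

Let $e=v_x/\ell$. The radial stress is $\sigma=\theta^\alpha(\bar\nu e+(n-1)\bar\lambda h)-p$, and we normalize it as $S=\rho_0^{-\beta}\eta^{n-1}\sigma$. Solving for $e$ gives
\begin{equation}\label{e}
e=\frac{\eta^{1-n}S+R\zeta j^{-\gamma}\omega}{\bar\nu\vartheta}-\frac{(n-1)\bar\lambda}{\bar\nu}\,\frac v\eta .
\end{equation}
System \eqref{NS} becomes
\begin{equation}\label{sysB}
v_x=L_1,\qquad(\rho_0^\beta S)_x=x^{n-1}\rho_0v_t+\rho_0^\beta L_2,\qquad Z_t=\omega^{-1}L_3,
\end{equation}
where
\begin{gather*}
L_1=\ell e,\qquad L_2=(n-1)\eta^{n-2}\ell\bigl(\eta^{1-n}S-2\bar\mu\vartheta(e-h)\bigr),\\
L_3=\bigl(\omega v,\ \omega\ell e,\ c_v^{-1}j^\gamma\vartheta\bar\Phi\bigr),\qquad
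\bar\Phi=2\bar\mu\bigl(e^2+(n-1)h^2\bigr)+\bar\lambda\bigl(e+(n-1)h\bigr)^2 .
\end{gather*}
By \eqref{e}, the functions $L_i=L_i(x,Z;v,S,\omega)$ are \emph{linear} in $(v,S,\omega)$ for $i=1,2$, and \emph{quadratic} for $i=3$. Their coefficients are real-analytic in $(x,Z)\in(0,\infty)^4$.

We treat $\ell$ as an independent unknown. If $\ell=\eta_x$ at one time, then \eqref{sysB} gives $\ell=\eta_x$ at all times.

\subsection{The exceptional solution}
Put $\epsilon=\frac12\min\{1,m,\delta(\gamma-\beta)\}$.

\begin{proposition}\label{prop-ex}
Let $\mathcal K\subset(0,\infty)^3$ be compact. There is $d_0>0$ such that, for each continuous $Z^0:[1-d_0,1)\to\mathcal K$, system \eqref{sysB} has a solution $(\tilde v,\tilde S,\tilde Z)$ on $[1-d_0,1)\times[-1,1]$ with $\tilde Z(\cdot,0)=Z^0$. The function $\tilde Z$ stays in a fixed compact subset of $(0,\infty)^3$, and
\begin{equation}\label{ref-bounds}
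|\tilde v|+|\tilde v_t|\le Cd\omega,\qquad|\tilde S|\le Cd^\epsilon\omega,\qquad|\tilde Z_t|\le C\omega .
\end{equation}
The map $Z^0\mapsto\tilde v$ is continuous for uniform convergence.
\end{proposition}

\begin{proof}
We adapt Walter's proof \cite{Wal} of the Cauchy--Kovalevskaya theorem, with $x$ as the evolution variable. Write
\[
v=d^{1-\epsilon}\omega\,\mathsf v,\qquad S=\omega\,\mathsf S,\qquad Z=Z^0+\mathsf Z,\qquad\hat L_i=L_i(x,Z;d^{1-\epsilon}\mathsf v,\mathsf S,1).
\]
It suffices to solve
\begin{equation}\label{integral}
\begin{gathered}
\mathsf v=-\frac1{d^{1-\epsilon}\omega}\int_x^1\omega\hat L_1\,dx',\qquad\mathsf Z=\omega\int_0^t\hat L_3\,dt',\\
\mathsf S=-\rho_0^{-\gamma}\int_x^1\rho_0^\gamma\bigl(x'^{\,n-1}\rho_0^{1-\beta}d^{1-\epsilon}\mathsf v_t+\hat L_2\bigr)dx' .
\end{gathered}
\end{equation}
Here $\rho_0(x')\le C\rho_0(x)$ for $x'\ge x$. Also $\omega\le Cd^\epsilon$ and $\rho_0^{1-\beta}d^{1-\epsilon}\sim d^{m-1-\epsilon}\le d^{\epsilon-1}$.

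For $0<d\le d_0$ and complex $t$, put $\Delta(x,t)=3-(d/d_0)^\epsilon-|t|$. Consider the continuous functions on $\{\Delta>0\}$ which are holomorphic in $t$, real for real $t$, and have finite norm
\[
\|f\|_*=\sup|f|+\sup\Delta^{1/2}|f_t| .
\]
They form a Banach algebra. Cauchy's estimate on the disc of radius $\Delta/2$ gives $|f_{tt}|\le C\Delta^{-3/2}\|f\|_*$. The function $\Delta$ increases with $x$, and the substitution $x'\mapsto d(x')^\epsilon$ gives
\[
\int_x^1d^{\epsilon-1}\Delta^{-1/2}dx'\le Cd_0^\epsilon,\qquad\int_x^1d^{\epsilon-1}\Delta^{-3/2}dx'\le Cd_0^\epsilon\Delta(x,t)^{-1/2}.
\]
So each linear operator applied to $\hat L_i$ or to $\mathsf v$ in \eqref{integral} has norm at most $Cd_0^\epsilon$.

On a small ball, whose radius depends only on $\mathcal K$, the $\hat L_i$ are bounded and Lipschitz in $(\mathsf v,\mathsf S,\mathsf Z)$ and in $Z^0$. Hence \eqref{integral} defines a contraction of this ball for small $d_0$, and the fixed point is Lipschitz in $Z^0$. For $|t|\le1$ we have $\Delta\ge1$, and \eqref{ref-bounds} follows from \eqref{integral}.
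\end{proof}

\subsection{Boundary behaviour and comparison}
Consider an admissible solution in a boundary layer. By \eqref{adm}, $Z$ stays in a compact subset of $(0,\infty)^3$, the function $d|Z_x|$ is bounded, and
\[
k(t):=\bigl(1+\|\zeta_t(\cdot,t)\|_{L^\infty}\bigr)^{1/2}\in L^4(0,T).
\]
For $n=2,3$, the form $\bar\Phi$ is positive definite by \eqref{Phi}. So the last equation in \eqref{sysB} gives $|e|+|h|\le C\omega^{1/2}k$. Hence $v(1,t)=0$ and, by \eqref{e},
\begin{equation}\label{apriori}
|v|\le Cd\,\omega^{1/2}k,\qquad|S|\le C\omega^{1/2}k .
\end{equation}

\begin{proposition}\label{prop-comp}
Let $n\le3$, and let an admissible solution in a boundary layer satisfy \eqref{apriori}. Fix $t_0\in(0,T)$. Let $(\tilde v,\tilde S,\tilde Z)$ solve \eqref{sysB} in the layer for $t$ near $t_0$. Suppose that $\tilde Z$ stays in a compact subset of $(0,\infty)^3$, that \eqref{ref-bounds} holds, and that $\tilde Z(\cdot,t_0)=Z(\cdot,t_0)$. Then
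\[
v(x,t_0)=\tilde v(x,t_0)\qquad\text{for }1-d_2<x<1 .
\]
The number $d_2>0$ depends on the layer and on the bounds for the two solutions, but not otherwise on $t_0$.
\end{proposition}

\begin{proof}
Translate $t_0$ to $0$. Let $(\hat v,\hat S,\hat Z)$ be the difference of the two solutions, and put $Y_0=|\hat v|+|\hat S|$. Since $L_3$ is quadratic, \eqref{ref-bounds} and \eqref{apriori} give
\[
|\hat Z_t|\le C\omega^{-1/2}kY_0+Ck^2|\hat Z| .
\]
As $\hat Z(\cdot,0)=0$, Gronwall's inequality yields $\omega^{1/2}k|\hat Z|\le C\cI[Y_0]$, with $\cI$ as in \eqref{memory}. Thus, for $i=1,2$,
\[
L_i(x,Z;v,S,\omega)-L_i(x,\tilde Z;\tilde v,\tilde S,\omega)=L_i(x,\tilde Z;\hat v,\hat S,0)+O(\cI[Y_0]).
\]

Freeze the leading coefficients by setting
\[
a(x)=\rho_0^{-\beta}\,\frac{\ell\eta^{1-n}}{\bar\nu\vartheta}\Big|_{t=0},\qquad b(x)=x^{n-1}\rho_0,\qquad N=\rho_0^\beta\hat S .
\]
Since $|\tilde Z(t)-\tilde Z(0)|\le C\omega|t|$, we obtain
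\begin{equation}\label{diff}
\begin{aligned}
\hat v_x&=aN+f_1,&|f_1|&\le C\bigl(\omega|t||\hat S|+|\hat v|+\cI[Y_0]\bigr),\\
N_x&=b\hat v_t+f_2,&|f_2|&\le C\rho_0^\beta\bigl(Y_0+\cI[Y_0]\bigr).
\end{aligned}
\end{equation}
Moreover, $a\sim d^{-\delta\beta}$, $b\sim d^\delta$ and $d|a'|/a+d|b'|/b\le C$.

Because $m>0$, we can define
\[
z=\int_x^1\sqrt{ab}\,dx'\sim d^{m/2},\qquad\psi=z\sqrt{a/b},\qquad w=-\psi N .
\]
Then $\partial=z\partial_z=-(z/\sqrt{ab})\partial_x$ and $z/\sqrt{ab}\sim d$. So $\psi\sim d^{1-\delta\beta}$, $|\partial\psi|\le C\psi$ and $|w|\sim d|\hat S|$. System \eqref{diff} becomes
\[
\partial\hat v-w=-\frac z{\sqrt{ab}}f_1,\qquad\psi\,\partial(w/\psi)-z^2\hat v_t=\frac{z^2}bf_2 .
\]
Let $Y=|\hat v|+|w|$. We have $dY_0\le CY$ and $z^2/b\sim d^2\rho_0^{-\beta}$. Also $\omega+d\le Cz^\varepsilon$ for some $\varepsilon\in(0,1]$. Hence \eqref{uc-ineq} holds for $(\hat v,w)$.

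Finally, \eqref{ref-bounds} and \eqref{apriori} give $Y\le Cd\,\omega^{1/2}k$. Therefore \eqref{psi} holds, and $\|Y\|_{\tau_0}<\infty$, with
\[
q_0=\frac{2-2\delta\beta}m,\qquad\tau_0=\frac{2+\delta(\gamma-\beta)/2}m .
\]
Proposition \ref{prop-uc} gives the conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
\begin{proof}
Let $\mathcal K$ be a compact neighbourhood of the range of $Z^0=(x,1,\zeta_0)$ near $x=1$. Take the solution given by Proposition \ref{prop-ex}, and define $U_0=\tilde v(\cdot,0)$. By \eqref{e} and \eqref{ref-bounds},
\[
U_0(1)=0,\qquad U_0'=(1+O(d^\epsilon))\,p_0/\nu_0 .
\]
This proves \eqref{U0}.

\emph{Sufficiency.} By \eqref{H}, \eqref{ref-bounds} and the first two equations in \eqref{sysB}, the functions $\tilde v/\omega$ and $\tilde S/\omega$ are $C^1$ in $x$, and their $x$-derivatives are $O(1/d)$. The last equation,
\[
\tilde Z_t=\omega L_3(x,\tilde Z;\tilde v/\omega,\tilde S/\omega,1),
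\]
is an ordinary differential equation with parameter $x$. Hence $\tilde Z\in C^1$ and $d|\tilde Z_x|\le C$, and therefore $\tilde v_x=L_1\in C^1$. Together with \eqref{ref-bounds}, this gives \eqref{boundary}, \eqref{class} and \eqref{adm} in the layer, with initial velocity $U_0$.

\emph{Necessity.} For an admissible solution, $Z(\cdot,t_0)\to Z^0$ uniformly as $t_0\to0$. If its layer is thinner than $d_0$, extend $Z(\cdot,t_0)-Z^0$ continuously by a constant. For small $t_0>0$, apply Proposition \ref{prop-ex} with data $Z(\cdot,t_0)$, and call the resulting velocity $\tilde v^{t_0}$.

Proposition \ref{prop-comp}, after a translation in time, gives
\[
v(x,t_0)=\tilde v^{t_0}(x,0)\qquad\text{for }1-d_2<x<1,
\]
with $d_2$ independent of $t_0$. Let $t_0\to0$. The left side tends to $u_0(x)$, and by Proposition \ref{prop-ex} the right side tends to $U_0(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm-C}}\label{sect-C}

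\subsection{Lagrangian formulation}
For $n=1$, the equations are
\begin{equation}\label{sysC}
\rho_0v_t=\sigma_x,\qquad c_v\rho_0\theta_t=\sigma v_x,\qquad\ell_t=v_x,\qquad\sigma=\frac{\bar\nu\theta^\alpha v_x-R\rho_0\theta}\ell .
\end{equation}
If $\nu_0u_0'=p_0$, then $v=u_0$, $\theta=\theta_0$, $\ell=1+tu_0'$ is a solution with $\sigma\equiv0$. Here $0<u_0'\le C$ and $d|u_0''|\le C$ by \eqref{H}, and $\zeta=\zeta_0\ell^{\gamma-1}$. So this solution is admissible on every finite time interval. It remains to show that every admissible solution has $\sigma\equiv0$.

\subsection{Vanishing of the stress}
\begin{proof}[Proof of Theorem \ref{thm-C}]
As in Section \ref{sect-B}, the entropy equation gives $|e|+|S|\le C\omega^{1/2}k$ near $x=1$. Thus $|\sigma|\le Cd^{\delta(\gamma+\beta)/2}k$. Integrating the momentum equation, we find
\[
\int_x^1\rho_0\bigl(v(\cdot,t)-u_0\bigr)dx'=-\int_0^t\sigma(x,t')\,dt'=o(d^{1+\delta}),
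\]
because $\delta(\gamma+\beta-2)>2$. Dividing by $\int_x^1\rho_0\sim d^{1+\delta}$ gives $v(1,t)=u_0(1)$. After a Galilean transformation, $v(1,t)=0$ and \eqref{apriori} holds.

For $t_0\in(0,T)$, consider the stress-free solution
\[
\tilde v=-\int_x^1\frac{\ell p}\nu(x',t_0)\,dx',\qquad\tilde\theta=\theta(\cdot,t_0),\qquad\tilde\ell=\ell(\cdot,t_0)+(t-t_0)\tilde v_x .
\]
It satisfies \eqref{ref-bounds} near $x=1$, uniformly in $t_0$. By Proposition \ref{prop-comp}, $\sigma=0$ on $(1-d_2,1)\times(0,T)$.

To reach the rest of the interval, write $v_x=a\sigma+R\rho_0\theta^{1-\alpha}/\bar\nu$ with $a=\ell/\nu$, and differentiate in $t$. By \eqref{sysC}, in the sense of distributions,
\[
(a\sigma)_t-\Bigl(\frac{\sigma_x}{\rho_0}\Bigr)_x+(1-\alpha)(\gamma-1)\frac{v_x}\nu\,\sigma=0 .
\]
In $(0,1)\times(0,T)$, the functions $a$ and $\rho_0$ are positive and $C^1$, and $\sigma,\sigma_x,v_x$ are continuous. Interior parabolic regularity gives $\sigma_t,\sigma_{xx}\in L^2_{\rm loc}$.

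We now use the unique continuation theorem of Saut and Scheurer \cite{SS}. It concerns linear second-order parabolic equations on a connected cylinder, with $C^1$ principal coefficients and locally bounded lower-order coefficients. It states that a solution in $L^2_tH^2_{\rm loc}$ which vanishes on an open set vanishes on every time slice meeting that set. Applied on compact subcylinders, it gives $\sigma\equiv0$.

Hence $\nu_0u_0'=p_0$, and \eqref{sysC} shows that $v=u_0$ and $\theta=\theta_0$.
\end{proof}

\end{document}
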